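\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ent}[1]{\mathbf{H}[#1]}
\newcommand{\mutual}[1]{\mathbf{I}[#1]}
\newcommand{\dist}[2]{\operatorname{d}[#1;#2]}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Marton's conjecture]{A short proof of Marton's conjecture in bounded torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao for abelian groups of torsion $m$. It shows that a set $A$ with $|A+A|\leq K|A|$ is covered by $(2K)^{O(\log m)}$ cosets of a subgroup of size at most $|A|$, contained in $\ell A-\ell A$ for some $\ell\ll 1+m^2\log m\log K$. The main step is a greedy change of basis, applied to independent copies of a random variable and followed by the pigeonhole principle.
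\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of Marton's conjecture, or the polynomial Freiman--Ruzsa conjecture, in abelian groups of bounded torsion. The conjecture was recorded by Ruzsa~\cite{ruzsa}. It was proved by Gowers, Green, Manners and Tao, first in characteristic $2$~\cite{ggmt} and then in general~\cite{torsion}.

Fix an integer $m\geq 2$. As in~\cite{torsion}, the statement that $G$ has \emph{torsion $m$} means only that $mg=0$ for every $g\in G$. We put
\[ q\coloneqq\lceil\log_2 m\rceil,\qquad C\coloneqq 2^{12}q, \]
and prove the following.

\begin{theorem}\label{mainthm}
Let $A$ be a finite non-empty subset of an abelian group $G$ of torsion $m$, with $|A+A|\leq K|A|$. Then there is a subgroup $H\leq G$ with $|H|\leq|A|$ such that at most $mK^{2C+1}$ cosets of $H$ cover $A$, and such that $H\subseteq\ell A-\ell A$ for $\ell=1+\lceil Cm^2\log K\rceil$.
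\end{theorem}

This contains both assertions of~\cite[Theorem 1.1]{torsion}, where the number of cosets is $(2K)^{O(m^3)}$ and $\ell\ll(2+m\log K)^{O(m^3\log m)}$. Indeed, $mK^{2C+1}\leq(2K)^{2C+1}$, and our $\ell$ satisfies
\[ \ell\ll m^2(2+m\log K)\leq(2+m\log K)^{1+2\log_2m}. \]

Before~\cite{ggmt,torsion} the best bounds, due to Sanders and Konyagin, were quasipolynomial in $K$; see~\cite{sanders}. Raghavan~\cite{raghavan} has since come within a factor $\log\log K$ in the exponent of polynomial bounds in arbitrary abelian groups. An exponent of order $\log m$ in the bound $(2K)^{O(\log m)}$ is best possible, as one sees by taking $m$ prime and $A=(\Z/m\Z)\setminus\{0\}$. We claim no priority for this exponent. According to Agrawal~\cite[Corollary 1.4]{agrawal}, a preprint of Correia~\cite{correia} states the covering bound $mK^{188q-72}$, which has a better constant than ours. We have not seen that preprint and so cannot compare methods with it.

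Like~\cite{ggmt,torsion}, we work with Shannon entropy, in the framework developed in~\cite{ruzsa-entropy,tao,gmt}. For $G$-valued random variables $X,Y$ with independent copies $\tilde X,\tilde Y$, set
\[ \dist{X}{Y}\coloneqq\ent{\tilde X+\tilde Y}-\tfrac12\ent{X}-\tfrac12\ent{Y}. \]
Note the plus sign: this is the usual entropic Ruzsa distance between $X$ and $-Y$. It is symmetric, non-negative and unchanged when either variable is translated. It also obeys the triangle inequality (Lemma~\ref{distance}). Writing $U_S$ for a uniform random element of a set $S$, we can state the entropic form of the result.

\begin{theorem}\label{main-entropy}
Let $G$ be a finite abelian group of torsion $m$. For every $G$-valued random variable $X^0$ there is a subgroup $H\leq G$ with
\[ \dist{X^0}{U_H}\leq C\dist{X^0}{X^0}. \]
\end{theorem}

Theorem~\ref{mainthm}, including the containment, is deduced from this in Appendix~\ref{comb-app}.

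The proof in~\cite{torsion} introduces a multidistance between $m$ random variables and develops a chain rule for it. The error terms in that rule show that three weighted sums of an $m\times m$ array are nearly pairwise independent, given the sum of the array. This leads to a decrement, which is iterated until a theorem of~\cite{gmt} on very small distances applies.

We replace all of these steps by the following observation. Take $n$ independent copies of $X$ and change basis, choosing the new coordinates $T_1,\dots,T_n$ greedily so that each $T_i$ has the largest possible entropy $h_i$ given its predecessors. The $h_i$ are non-increasing and their mean is $\ent{X}$. So if no linear form has entropy above $\ent{X}+L$, then some difference $h_i-h_{i+1}$ is $O(L/n)$. Given the earlier coordinates, $T_i$ and $T_{i+1}$ are then nearly independent, and by the greedy choice their sum has no more entropy than $T_i$. The entropic Balog--Szemer\'edi--Gowers lemma now gives a variable $X'$ with $\dist{X'}{X'}\ll L/n$. On the other hand, if $k=\dist{X}{Y}$ cannot be cheaply reduced, then one may take $L\ll k\log(mn)$. For $n$ a large multiple of $\log m$, this forces $k=0$.

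The greedy step (Section~\ref{greedy-sec}) is the contribution of this paper. The other ingredients are adapted from earlier work, although we prove all of them. Minimizing a penalized distance and testing the minimizer against its fibres comes from~\cite{ggmt}. Using this to control long sums is an idea of Raghavan, and Lemma~\ref{growth} is a crude form of~\cite[Proposition 3.1]{raghavan}. The treatment of dilates by binary expansion follows Bukh~\cite{bukh} and~\cite[Lemma A.3]{torsion}. Successive conditional entropies after a change of basis are familiar from polar and Reed--Muller codes~\cite{arikan,abbe-ye}, and our choice of basis resembles Korkine--Zolotarev reduction of lattices, with maxima in place of minima.

\subsection{Notation and standard facts}

Implied constants in $O(\cdot)$ and $\ll$ are absolute, and $\log$ is the natural logarithm. For a set $A$, the notation $\ell A$ means the $\ell$-fold sumset. For a random variable $X$ and an integer $a$, the notation $aX$ means the dilate. All random variables take finitely many values. We write $(X\mid W=w)$ for $X$ conditioned on $W=w$, and $\E_w$ for the average over the values of $W$, weighted by their probabilities.

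We assume only the textbook properties of entropy and of the mutual information $\mutual{X:Y}=\ent{X}-\ent{X\mid Y}$; see~\cite[Chapter 2]{cover-thomas}. The main ones are the chain rule, the data processing inequality $\mutual{f(X):Y}\leq\mutual{X:Y}$, and the fact that further conditioning cannot increase entropy. The last of these gives
\begin{equation}\label{mono}
\ent{X}\leq\ent{X+Y}\qquad\text{for independent }X,Y.
\end{equation}
It also gives submodularity: if $D$ is a function of $E_1$ and also a function of $E_2$, then
\begin{equation}\label{submod}
\ent{D\mid W}+\ent{E_1,E_2\mid W}\leq\ent{E_1\mid W}+\ent{E_2\mid W}.
\end{equation}

\section{Minimizing the distance}

Until Appendix~\ref{comb-app}, $G$ is a finite abelian group. Given a $G$-valued random variable $X$, we denote independent copies of it by $X_0,X_1,\dots,X_n$.

\begin{definition}
A pair $(X,Y)$ of $G$-valued random variables is \emph{$n$-minimal} if
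\begin{equation}\label{minimal}
\dist{X}{Y}\leq\dist{X'}{Y'}+\tfrac1n\dist{X}{X'}
\end{equation}
for all $G$-valued random variables $X',Y'$.
\end{definition}

Theorem~\ref{main-entropy} rests on two propositions. The first says that minimality keeps the entropy of linear forms small. It makes no use of torsion.

\begin{proposition}\label{forms}
Let $n\geq2$ be a power of $2$, let $(X,Y)$ be $n$-minimal, and put $k=\dist{X}{Y}$. Then for all integers $0\leq a_1,\dots,a_n<2^q$,
\[ \ent{X_0+a_1X_1+\dots+a_nX_n}\leq\ent{X}+8(4q+\log_2n)k. \]
\end{proposition}

The second turns such a bound into a competitor in~\eqref{minimal}. It makes no use of minimality.

\begin{proposition}\label{greedy}
Let $G$ have torsion $m$, let $n\geq 2$ be even, and let $X$ be a $G$-valued random variable such that
\begin{equation}\label{L-bound}
\ent{X_0+a_1X_1+\dots+a_nX_n}\leq\ent{X}+L
\end{equation}
for all integers $0\leq a_1,\dots,a_n<m$. Then there is a $G$-valued random variable $X'$ with
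\[ \dist{X'}{X'}+\tfrac1n\dist{X}{X'}\leq14L/n. \]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main-entropy} assuming Propositions~\ref{forms} and~\ref{greedy}]
Let $n$ be the power of $2$ with $2^{11}q\leq n<2^{12}q$. The functional
\[ \tau[X;Y]\coloneqq\dist{X}{Y}+\tfrac1n\dist{X^0}{X} \]
is continuous on the compact space of pairs of distributions on $G$, so it has a minimizer $(X,Y)$. This pair is $n$-minimal, because $\dist{X^0}{X'}\leq\dist{X^0}{X}+\dist{X}{X'}$ for every $X'$.

Put $k=\dist{X}{Y}$. By Proposition~\ref{forms}, we may apply Proposition~\ref{greedy} with $L=8(4q+\log_2n)k$. Taking $Y'=X'$ in~\eqref{minimal} gives
\[ k\leq\frac{14L}{n}=112\Bigl(\frac{4q}{n}+\frac{\log_2n}{n}\Bigr)k\leq\frac{112(4+11)}{2^{11}}k=\frac{105}{128}k. \]
Hence $k=0$, and so $\dist{X}{X}=0$ by the triangle inequality. By Lemma~\ref{distance}(ii), $X$ is uniform on a coset of some subgroup $H$. Finally,
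\[ \dist{X^0}{U_H}=n\tau[X;Y]\leq n\tau[X^0;X^0]=(n+1)\dist{X^0}{X^0}, \]
and $n+1\leq C$.
\end{proof}

\section{Sums and linear forms}

In this section we prove Proposition~\ref{forms}, and we keep its hypotheses throughout. We start with the sums $S_t\coloneqq X_1+\dots+X_t$, where $S_0=0$.

\begin{lemma}\label{growth}
For $1\leq t\leq n$ we have $\dist{S_t}{S_t}\leq8k$.
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_n$ be independent copies of $Y$, independent of the $X_i$, and put $R_t=Y_1+\dots+Y_t$. We claim that
\begin{equation}\label{step}
\dist{S_t}{R_t}\leq\dist{S_{t-1}}{R_{t-1}}+3k/n\qquad(2\leq t\leq n).
\end{equation}
Since $\dist{S_1}{R_1}=k$, this gives $\dist{S_t}{R_t}\leq4k$, and the lemma follows by the triangle inequality.

For independent $P,Q$, the chain rule gives
\[ \ent{P}+\ent{Q}=\ent{P+Q}+\ent{Q\mid P+Q}. \]
Apply this to the pair $(S_{t-1}+R_{t-1},X_t+Y_t)$, and subtract half of the same identity for each of $(S_{t-1},X_t)$ and $(R_{t-1},Y_t)$. We obtain
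\begin{align*}
&\dist{S_{t-1}}{R_{t-1}}+k-\dist{S_t}{R_t}\\
&\qquad=\ent{X_t+Y_t\mid S_t+R_t}-\tfrac12\ent{X_t\mid S_t}-\tfrac12\ent{Y_t\mid R_t}\\
&\qquad\geq\ent{X_t+Y_t\mid S_t,R_t}-\tfrac12\ent{X_t\mid S_t}-\tfrac12\ent{Y_t\mid R_t}\\
&\qquad=\E_{s,r}\,\dist{(X_t\mid S_t=s)}{(Y_t\mid R_t=r)}\\
&\qquad\geq k-\tfrac1n\E_s\,\dist{X}{(X_t\mid S_t=s)},
\end{align*}
where the last step is~\eqref{minimal}. The final average equals
\[ \ent{X_0+X_t\mid S_t}-\ent{X}+\tfrac12\bigl(\ent{S_t}-\ent{S_{t-1}}\bigr). \]
Dropping the conditioning shows that the first two terms together are at most $\dist{X}{X}$. Also $\ent{S_t}-\ent{S_{t-1}}\leq\dist{X}{X}$, by~\eqref{kv} with $(Z,Z',V)=(X_{t-1},S_{t-2},X_t)$. The average is therefore at most $\frac32\dist{X}{X}\leq3k$, which proves~\eqref{step}.
\end{proof}

We pass from sums to general linear forms one binary digit at a time.

\begin{proof}[Proof of Proposition~\ref{forms}]
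Put $\kappa=8k$. Let $Z,Z',Z''$ be independent copies of $S_n$, independent of the $X_i$. Since $\ent{S_{2t}}-\ent{S_t}=\dist{S_t}{S_t}$, Lemma~\ref{growth} gives
\begin{equation}\label{Z-bounds}
\ent{Z}\leq\ent{X}+\kappa\log_2n,\qquad\ent{Z+Z'}\leq\ent{Z}+\kappa.
\end{equation}
By~\eqref{mono} and Lemma~\ref{noise}, with $a=1$ and $V=V'=Z''$,
\begin{equation}\label{dilate}
\ent{Z+2Z''}\leq\ent{Z+Z'+2Z''}\leq\ent{Z+Z'}+2\kappa\leq\ent{Z}+3\kappa.
\end{equation}

For an integer linear form $V$ in $X_1,\dots,X_n$, write
\[ \rho(V)\coloneqq\ent{Z+V}-\ent{Z}. \]
If $V,V'$ are two such forms, then $\ent{Z+V+2V'}\leq\ent{Z+V+2(Z'+V')}$ by~\eqref{mono}. So Lemma~\ref{noise} with $a=2$, together with~\eqref{dilate}, gives
\[ \rho(V+2V')\leq\rho(V)+\rho(V')+3\kappa. \]
If all coefficients of $V$ are $0$ or $1$, then $\rho(V)\leq\rho(S_n)\leq\kappa$ by~\eqref{mono}. Any form with coefficients in $[0,2^j)$ can be written as $V+2V'$, where $V$ is of this kind and $V'$ has coefficients in $[0,2^{j-1})$. By induction on $j$, starting from $\rho(0)=0$, such a form has $\rho\leq4j\kappa$.

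For $V=a_1X_1+\dots+a_nX_n$ we conclude that
\[ \ent{X_0+V}\leq\ent{Z+V}\leq\ent{Z}+4q\kappa, \]
and~\eqref{Z-bounds} completes the proof.
\end{proof}

\section{The greedy basis}\label{greedy-sec}

We come to the main step. Torsion enters through the finiteness of $\mathrm{GL}_n(\Z/m\Z)$, and through the fact that~\eqref{L-bound} covers every linear form.

\begin{proof}[Proof of Proposition~\ref{greedy}]
Write $h=\ent{X}$. For $M\in\mathrm{GL}_n(\Z/m\Z)$, set
\[ T_i\coloneqq\sum_{j=1}^nM_{ij}X_j,\qquad h_i\coloneqq\ent{T_i\mid T_{<i}}, \]
where $T_{<i}=(T_1,\dots,T_{i-1})$. Since $M$ acts bijectively on $G^n$, the chain rule gives
\begin{equation}\label{total}
h_1+\dots+h_n=nh.
\end{equation}

Choose $M$ so that $(h_1,\dots,h_n)$ is lexicographically largest. For $i<n$, we may swap rows $i$ and $i+1$, or add row $i+1$ to row $i$. Both operations keep $M$ invertible and leave $h_1,\dots,h_{i-1}$ unchanged. Therefore
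\begin{equation}\label{greedy-ineq}
\ent{T_{i+1}\mid T_{<i}}\leq h_i\qquad\text{and}\qquad\ent{T_i+T_{i+1}\mid T_{<i}}\leq h_i.
\end{equation}
The first inequality implies that $h_1\geq\dots\geq h_n$. By~\eqref{mono} and~\eqref{L-bound} we have $h_1\leq h+L$. Thus~\eqref{total} gives $nh\leq\frac n2(h+L)+\frac n2h_{n/2+1}$, that is, $h_{n/2+1}\geq h-L$. By the pigeonhole principle there is some $i\leq n/2$ with
\[ h_i-h_{i+1}\leq4L/n\qquad\text{and}\qquad h_{i+1}\geq h-L. \]

Let $T=(T_1,\dots,T_i)$ and consider the variables $X'_t\coloneqq(T_{i+1}\mid T=t)$. By~\eqref{greedy-ineq}, Lemma~\ref{bsg} applies with $(P,Q,W)=(T_i,T_{i+1},T_{<i})$, and gives
\[ \E_t\,\dist{X'_t}{X'_t}\leq3(h_i-h_{i+1})\leq12L/n. \]
Dropping the conditioning and using~\eqref{L-bound} once more, we also have
\[ \E_t\,\dist{X}{X'_t}=\ent{X_0+T_{i+1}\mid T}-\tfrac12h-\tfrac12h_{i+1}\leq\tfrac32L. \]
So the average of $\dist{X'_t}{X'_t}+\frac1n\dist{X}{X'_t}$ is at most $14L/n$, and some $X'_t$ has the required property.
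\end{proof}

\appendix

\section{Entropy inequalities}

Here we prove the three general lemmas used above. None of them involves torsion, and all variables other than $W$ are $G$-valued.

\begin{lemma}\label{noise}
Suppose that $Z$, $Z'$ and the pair $(V,V')$ are jointly independent; $V$ and $V'$ may depend on each other. Then for any integer $a$,
\begin{align*}
&\ent{Z+V+a(Z'+V')}-\ent{Z+aZ'}\\
&\qquad\leq\bigl(\ent{Z+V}-\ent{Z}\bigr)+\bigl(\ent{Z'+V'}-\ent{Z'}\bigr).
\end{align*}
\end{lemma}

\begin{proof}
The left-hand side is $\mutual{Z+V+a(Z'+V'):(V,V')}$. By data processing, it is at most
\[ \mutual{(Z+V,Z'+V'):(V,V')}=\ent{Z+V,Z'+V'}-\ent{Z}-\ent{Z'}. \]
Now use the subadditivity of entropy.
\end{proof}

The case $a=1$, $V'=0$ is the inequality of Kaimanovich--Vershik~\cite{kv} and Madiman~\cite{madiman}: for independent $Z,Z',V$,
\begin{equation}\label{kv}
\ent{Z+Z'+V}-\ent{Z+Z'}\leq\ent{Z+V}-\ent{Z}.
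\end{equation}
The next lemma is standard; compare~\cite{ruzsa-entropy,tao}.

\begin{lemma}\label{distance}
\textup{(i)} For any $X,Y,Z$ we have $0\leq\dist{X}{Y}\leq\dist{X}{Z}+\dist{Z}{Y}$.

\textup{(ii)} If $\dist{X}{X}=0$, then $X$ is uniform on a coset of a subgroup.
\end{lemma}

\begin{proof}
For (i), take $X,Y,Z$ independent. The lower bound follows from~\eqref{mono}. The upper bound is a rearrangement of
\[ \ent{X+Y}\leq\ent{X+Y+Z}\leq\ent{X+Z}+\ent{Z+Y}-\ent{Z}, \]
which holds by~\eqref{mono} and~\eqref{kv}.

For (ii), we have $\mutual{X_1+X_2:X_2}=\dist{X}{X}=0$, so $X_1+X_2$ is independent of $X_2$. Hence $X+x$ has the same distribution for all $x$ in the support of $X$. The support therefore lies in one coset of the subgroup $H$ of translations preserving the distribution of $X$. Being $H$-invariant, the distribution is uniform on that coset.
\end{proof}

The last lemma is a form of Tao's entropic Balog--Szemer\'edi--Gowers lemma, with essentially the known proof; see~\cite[Lemma 3.3]{tao} and~\cite[Lemma A.2]{ggmt}.

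\begin{lemma}\label{bsg}
Let $P,Q,W$ be jointly distributed, and put $\alpha=\ent{P\mid W}$ and $\beta=\ent{Q\mid P,W}$. Suppose that $\ent{Q\mid W}\leq\alpha$ and $\ent{P+Q\mid W}\leq\alpha$. Then the variables $Q_{p,w}\coloneqq(Q\mid P=p,W=w)$ satisfy
\[ \E_{p,w}\,\dist{Q_{p,w}}{Q_{p,w}}\leq3(\alpha-\beta). \]
\end{lemma}

\begin{proof}
Let $Q'$ be a conditionally independent copy of $Q$ given $(P,W)$, so that $\ent{P,Q,Q'\mid W}=\alpha+2\beta$. Each of the pairs $(P+Q,Q')$ and $(P+Q',Q)$ determines $P+Q+Q'$, and each has entropy at most $2\alpha$ given $W$. Together they determine $(P,Q,Q')$. By~\eqref{submod},
\[ \ent{P+Q+Q'\mid W}\leq4\alpha-(\alpha+2\beta)=3\alpha-2\beta. \]
The average to be bounded is
\[ \ent{Q+Q'\mid P,W}-\beta\leq\ent{P+Q+Q'\mid W}-\beta\leq3(\alpha-\beta).\qedhere \]
\end{proof}

\section{From random variables to sets}\label{comb-app}

We now deduce Theorem~\ref{mainthm} from Theorem~\ref{main-entropy}. The covering argument is essentially that of~\cite{gmt} and~\cite[Appendix B]{torsion}. The containment, which~\cite{torsion} obtains by following supports through an iteration, comes here from a standard Fourier argument of Bogolyubov type.

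Replace $G$ by the subgroup generated by $A$, which is finite. Since $\dist{U_A}{U_A}\leq\log|A+A|-\log|A|\leq\log K$, there is a subgroup $H$ with $\dist{U_A}{U_H}\leq C\log K$. The sum of independent copies of $U_A$ and $U_H$ takes the value $x$ with probability $|A\cap(x+H)|/(|A||H|)$. Any random variable $V$ takes some value with probability at least $e^{-\ent{V}}$, so for some $x$ we have
\[ |A\cap(x+H)|/|H|^{1/2}\geq K^{-C}|A|^{1/2}. \]
Now choose $H$ and $x$ afresh so as to maximize the left-hand side, and put $B=(A-x)\cap H$. Then $|A||H|\leq K^{2C}|B|^2$. As $|B|\leq\min(|A|,|H|)$, it follows that
\begin{equation}\label{B-large}
|A|,\ |H|\leq K^{2C}|B|.
\end{equation}

\emph{Containment.} For a character $\chi$ of $H$, write $\mu(\chi)=|B|^{-1}\sum_{b\in B}\chi(b)$. If $\chi\neq1$, then $\ker\chi$ has index at least $2$. By maximality, each coset of $\ker\chi$ therefore contains at most $|B|/\sqrt2<\frac34|B|$ elements of $B$. So for at least a quarter of the pairs $(b,b')\in B^2$, the value $\chi(b-b')$ is a non-trivial $m$th root of unity, and has real part at most $\cos(2\pi/m)\leq1-8/m^2$. Averaging over all pairs gives $|\mu(\chi)|^2\leq1-2/m^2$.

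By Parseval's identity and~\eqref{B-large}, $\sum_\chi|\mu(\chi)|^2=|H|/|B|\leq K^{2C}$. With $\ell=1+\lceil Cm^2\log K\rceil$, we deduce that
\[ \sum_{\chi\neq1}|\mu(\chi)|^{2\ell}\leq e^{-2(\ell-1)/m^2}(K^{2C}-1)<1. \]
Let $b_1,\dots,b_\ell,b'_1,\dots,b'_\ell$ be independent and uniform on $B$. For every $y\in H$, Fourier inversion shows that $\sum_i(b_i-b'_i)=y$ with probability
\[ \frac1{|H|}\sum_\chi|\mu(\chi)|^{2\ell}\,\overline{\chi(y)}>0. \]
Hence $H=\ell B-\ell B\subseteq\ell A-\ell A$.

\emph{Covering.} Each coset of $H$ that meets $A$ contains at least $|B|$ elements of $A+B\subseteq A+A-x$. So there are at most $K|A|/|B|\leq K^{2C+1}$ such cosets, and we are done if $|H|\leq|A|$.

Otherwise, pass repeatedly to subgroups of prime index, each index being at most $m$, to find $H'\leq H$ with $|A|/m<|H'|\leq|A|$. Then $H'\subseteq\ell A-\ell A$, and by~\eqref{B-large} the number of cosets of $H'$ meeting $A$ is at most
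\[ \frac{K|A|}{|B|}\cdot\frac{m|H|}{|A|}\leq mK^{2C+1}. \]
This proves Theorem~\ref{mainthm}.\qed

\begin{thebibliography}{99}

\bibitem{abbe-ye}
E.~Abbe and M.~Ye, \emph{Reed--Muller codes polarize}, arXiv:1901.11533.

\bibitem{agrawal}
K.~Agrawal, \emph{Small doubling in nilpotent groups of bounded exponent}, preprint, arXiv:2612.50746.

\bibitem{arikan}
E.~Ar{\i}kan, \emph{Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels}, IEEE Trans. Inform. Theory \textbf{55} (2009), 3051--3073.

\bibitem{bukh}
B.~Bukh, \emph{Sums of dilates}, Combin. Probab. Comput. \textbf{17} (2008), 627--639.

\bibitem{correia}
T.~Correia, \emph{Optimal logarithmic exponents for the bounded-torsion polynomial Freiman--Ruzsa conjecture, the $U^3(\mathbb{F}_p^n)$ inverse theorem, and a six-variable ternary bound}, preprint (2026), doi:10.5281/zenodo.25110264.

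\bibitem{cover-thomas}
T.~M.~Cover and J.~A.~Thomas, \emph{Elements of information theory}, 2nd ed., Wiley, 2006.

\bibitem{ggmt}
W.~T.~Gowers, B.~Green, F.~Manners and T.~Tao, \emph{On a conjecture of Marton}, Ann. of Math. (2) \textbf{201} (2025), 515--549.

\bibitem{torsion}
W.~T.~Gowers, B.~Green, F.~Manners and T.~Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{35} (2026), 1--33; arXiv:2404.02244.

\bibitem{gmt}
B.~Green, F.~Manners and T.~Tao, \emph{Sumsets and entropy revisited}, arXiv:2306.13403.

\bibitem{kv}
V.~A.~Kaimanovich and A.~M.~Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{madiman}
M.~Madiman, \emph{On the entropy of sums}, Proc. IEEE Information Theory Workshop (2008), 303--307.

\bibitem{raghavan}
R.~Raghavan, \emph{Improved bounds for the Freiman--Ruzsa theorem}, preprint, arXiv:2512.11217.

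\bibitem{ruzsa}
I.~Z.~Ruzsa, \emph{An analog of Freiman's theorem in groups}, Ast\'erisque \textbf{258} (1999), 323--326.

\bibitem{ruzsa-entropy}
I.~Z.~Ruzsa, \emph{Sumsets and entropy}, Random Structures Algorithms \textbf{34} (2009), 1--10.

\bibitem{sanders}
T.~Sanders, \emph{The structure theory of set addition revisited}, Bull. Amer. Math. Soc. \textbf{50} (2013), 93--127.

\bibitem{tao}
T.~Tao, \emph{Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. \textbf{19} (2010), 603--639.

\end{thebibliography}
\end{document}
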